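\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{A consistent linear response relation for relativistic stars and exact
two point correlations of the metric in all multipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear response relation with bulk and shear memory kernels and a random
stress is solved for the equilibrium metric correlations of a static
relativistic star. The relation is gauge invariant and respects the Bianchi
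identity on the curved background. A recently proposed scalar kernel relation
is shown, in contrast, to admit no new radial metric modes. The equal time
correlations of the spatial metric are obtained in closed form for every
multipole and both parities, and do not depend on the kernels. For polar
multipoles $\ell\ge2$ they follow from the Green function of the static tidal
equation, so that outside the star they involve only its mass and its tidal
deformabilities. They also bound the fluctuations produced by any weaker noise.
The radial correlations of a strictly dissipative star approach the equilibrium
ones from any initial state. Their amplitude and correlation time diverge as
$(M_{\max}-M)^{-1/2}$ at a non-degenerate maximum of the mass, while the
non-radial correlations stay finite.
\end{abstract}
\maketitle

\textit{Introduction:}
In this letter we determine how the metric of a relativistic star fluctuates
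when its matter has memory and is subject to a random stress. Satin
\cite{Satin} approached this question by coupling $\delta G^{ab}$ to
$\delta T^{ab}$ through a scalar response kernel, and expressed the correlations
of radial metric perturbations as integrals over a prescribed velocity
correlation. That calculation uses a locally flat approximation and truncates
the memory integral. It leaves non-radial perturbations open, and it anticipates,
without a derivation, that correlations become large near a gravitational
instability. We show that the scalar kernel conflicts with the Bianchi identity,
and replace it by a consistent relation. We then evaluate the correlations for
all multipoles, with no approximation beyond linearization, and derive their
divergence at the onset of collapse.

Einstein--Langevin equations originate in semiclassical gravity \cite{HV}.
Classical versions for stars were developed in \cite{S1,S2,S3}, where the metric
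is written in terms of model sources. Fluctuating relativistic hydrodynamics,
with and without memory, is well established for a fluid that does not
gravitate \cite{KMS,Murase}. Recent work on dissipative stars in full general
relativity treats deterministic radial \cite{CY,Mendes,KR} and non-radial
\cite{KGY} oscillations. Fluctuation--dissipation relations have been connected
with the Love numbers of black holes \cite{GKR}, and thermal fluctuations near
the maximum mass have been studied for Newtonian axion stars \cite{Chavanis}. To
our knowledge the metric correlations of a relativistic star given below have
not been obtained before.

Several of our tools are standard. The strain is that of relativistic elasticity
\cite{CQ}, and memory is represented by a bath of oscillators
\cite{FKM,Zwanzig}. We use the canonical energy \cite{GSW,PSW} and a variable of
Moncrief's type \cite{Moncrief}. We also need the non-radial energy to be
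positive. This is the relativistic counterpart of Lebovitz's theorem
\cite{Lebovitz}, a question studied in \cite{DI}. We derive it as an auxiliary
step and claim no priority for it. The new result is the explicit inverse of the
energy, and its consequences for the correlations.

\medskip
\textit{The Formalism:}
We set $G=c=k_B=1$. The background is a static perfect fluid star of radius $R$,
mass $M$ and mass function $m(r)$,
\be
ds^2=-N^2dt^2+\gamma_{ij}dx^idx^j=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2 .
\ee
The cold equation of state is written as $\epsilon(H)$, where
$H=\int_0^p dp/(\epsilon+p)$. We assume that $\epsilon(0)=0$ and that $\epsilon$
is $C^1$ for $H\ge0$. For $H>0$ it is smooth, with
$\sigma=d\epsilon/dH>0$. The squared sound speed $(\epsilon+p)/\sigma$ is
assumed bounded. Polytropic envelopes of index $n\ge1$ are included. Note that
$\Gamma_1p=(\epsilon+p)^2/\sigma$. We put $\sigma=0$ outside the star, denote
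$d/dr$ by a prime, and abbreviate
\be
\begin{gathered}
A=e^{2\lambda},\qquad \cN=e^{\nu+\lambda},\qquad z=r\nu',\qquad y=r\lambda',
\qquad S=4\pi r^2\sigma,\\
L=\ell(\ell+1),\qquad \Lambda=L-2(1+y)/A=L-2+\Lambda_1,\qquad
\Lambda_1=6m/r-8\pi r^2\epsilon .
\end{gathered}
\ee
Since $\epsilon$ decreases outwards, $\Lambda_1>0$ for $r>0$.

Consider first the relation solved in \cite{Satin}. It is
$\delta G^a{}_b=8\pi\,\mathcal K*\delta T^a{}_b$, where $*$ is convolution in
$t$, and it is used together with $\delta(\nabla_aT^a{}_b)=0$. Inside matter
neither $\delta G^a{}_b$ nor $\delta T^a{}_b$ is conserved by itself. Varying the
connection gives
\be
\nabla_a\delta T^a{}_b=-C_b,\qquad \nabla_a\delta G^a{}_b=-8\pi C_b,\qquad
C_b=\delta\Gamma^a_{ac}T^c{}_b-\delta\Gamma^c_{ab}T^a{}_c .
\ee
Convolution in $t$ commutes with the static $\nabla_a$, so
$C_b=\mathcal K*C_b$. For radial perturbations
$C_t=-(\epsilon+p)\,\delta\dot\lambda$ and $C_r=(\epsilon+p)\,\delta\nu'$. Let a
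hat denote the Laplace transform in $t$. A mode $\propto e^{st}$ with $s\ne0$
therefore obeys
\be
[1-\hat{\mathcal K}(s)]\,\delta\lambda=[1-\hat{\mathcal K}(s)]\,\delta\nu'=0
\qquad(r<R).
\ee
Either $\hat{\mathcal K}(s)=1$, and the mode solves the ordinary Einstein
equations, or its metric perturbation is pure gauge in the star. The scalar
kernel thus yields no new radial metric modes.

The remedy is to let the kernel act on a quantity that vanishes in the
background. Let $h_{ij}=\delta\gamma_{ij}$, let $k_{ij}$ be the extrinsic
curvature of the slices, with trace $k$, and let $v^i$ be the fluid velocity
relative to their normals. With $D_i$ the connection of $\gamma_{ij}$, the rate
of strain per unit $t$ is
\be\label{strain}
\dot e_{ij}=-Nk_{ij}+D_{(i}(Nv_{j)}).
\ee
For $t\ge0$ we take
\be\label{resp}
\delta(G^{ab}-8\pi T^{ab})=8\pi\Pi^{ab},\qquad
\Pi=-\int_0^tK(t-t')\,\dot e(t')\,dt'+\tau ,
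\ee
where $\Pi^{ab}$ is purely spatial and
\be
(Ke)_{ij}=\zeta(r,t)\,\gamma_{ij}\tr e
+2\eta(r,t)\left(e_{ij}-\tfrac13\gamma_{ij}\tr e\right).
\ee
The stress $\tau_{ij}$ contains the random or external driving, and the history
before $t=0$. Both sides of (\ref{resp}) are gauge invariant, being
perturbations of tensors that vanish in the background. The Bianchi identity now
gives the fluid equations, with the force $-\nabla_a\Pi^{ab}$, and no further
condition.

The kernels $\zeta$ and $\eta$ are arbitrary continuous functions, even and
positive definite in $t$, with $\zeta(r,0)+\eta(r,0)\le C\,\Gamma_1p$. Here and
below $C$ denotes a constant. Positive definiteness says that the matter is
passive. Exponential kernels give the linear Israel--Stewart bulk and shear
stresses \cite{IS}. By thermal noise we mean a centred Gaussian $\tau$ obeying
the fluctuation--dissipation relation \cite{Kubo} at the Tolman temperature
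$T/N$,
\be\label{fdr}
\langle\tau(\mathbf x,t)\otimes\tau(\mathbf x',t')\rangle
=\frac TN\,K(t-t')\,\delta_\gamma(\mathbf x,\mathbf x').
\ee

We split the perturbation into a configuration $X=(h_{ij},\delta\epsilon)$ and a
momentum $P=(k_{ij},v^i)$. With $\mathcal R$ the scalar curvature of
$\gamma_{ij}$, they obey the constraints
\be\label{constr}
\delta\mathcal R=16\pi\,\delta\epsilon,\qquad
D_jk^j{}_i-D_ik=8\pi(\epsilon+p)v_i .
\ee
The background slices have no extrinsic curvature, so $X$ modulo spatial
diffeomorphisms is gauge invariant. The canonical energy is $\frac12(W+\cI)$,
where
\be\label{forms}
W(X)=F''[h,h]+\int N\frac{\delta\epsilon^2}{\sigma}\,dV,\qquad
\cI(P)=\int N\Big[\frac{k_{ij}k^{ij}-k^2}{8\pi}+(\epsilon+p)v_iv^i\Big]dV .
\ee
Here $F''$ is the Hessian of $F[\gamma]=-\int N(\mathcal R/16\pi+p)\,dV$, with
$N$ and $p$ held at their background values. The form $\cI$ does not depend on
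the slicing. We use maximal slices, $k=0$, on which it is manifestly positive.

Write $\sE P$ for the strain rate (\ref{strain}), and put
\be
\sD P=\Big(-2Nk_{ij},\;N(\epsilon+p)k-N^{-1}D_i[N^2(\epsilon+p)v^i]\Big).
\ee
Eliminating the lapse and shift turns (\ref{resp}) into
\be\label{weak}
\dot X=\sD P,\qquad
\cI(\tilde P,\dot P)=-W(\sD\tilde P,X)+\int N\,\Pi^{ij}(\sE\tilde P)_{ij}\,dV
\ee
for all regular $\tilde P$ that obey the constraint. Regular data are smooth
away from $r=R$, where $h_{ij}$ and $k_{ij}$ have bounded second derivatives.
They fall off as $r^{-2}$, with one more power for each derivative, and
$\delta\epsilon/\sigma$, $v^i$ and $D_iv^j$ are bounded.

Different multipoles and parities decouple, and we treat one sector at a time.
Let $H_c$ be the central value of $H$. We call the star stable if
$m_1(r)=\partial m(r)/\partial H_c$ is positive on $(0,R]$. This is the Jacobi
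form of the usual radial criterion \cite{Chandra,HTWW}, and it is assumed only
when $\ell=0$. The appendix shows that $W$ is then positive in every sector. We
write $\cX$ and $\cP$ for the completions of the regular data in the norms $W$
and $\cI$. A linear observable of the configuration has the form $W(O,X)$ with
$O\in\cX$.

\medskip
\textit{Results:}
We state four results here and prove them in the appendix. The symbols $r_<$ and
$r_>$ denote the smaller and the larger of $r$ and $r'$, where $r'$ is a second
radius.

\textit{(i) Equilibrium and an upper bound.}
With thermal noise, (\ref{resp}) has a stationary, centred Gaussian solution,
in the sense of generalized random fields. Its equal time covariance is
\be\label{equi}
\langle W(O_1,X)\,W(O_2,X)\rangle=T\,W(O_1,O_2),
\ee
whatever the kernels. Different sectors are uncorrelated. The time correlation
$C_O(t)=\langle W(O,X(t))W(O,X(0))\rangle$ is determined, for $s>0$, by
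\be\label{lap}
\hat C_O(s)=\frac Ts\inf_P\big\{W(O-\sD P)+s\cF_s(P)+s^2\cI(P)\big\},\qquad
\cF_s(P)=\int N\,\sE P\cdot\hat K(s)\,\sE P\,dV .
\ee
Suppose instead that the star is unperturbed at $t=0$ and is driven by any
centred $\tau$ whose covariance, as a quadratic form, does not exceed
(\ref{fdr}). This noise need not be Gaussian or stationary. Then the variance of
$W(O,X(t))$ is at most $T\,W(O)$ for all $t$. The formulas below therefore also
bound such non-equilibrium fluctuations.

\textit{(ii) Non-radial correlations.}
Write a polar perturbation in the Regge--Wheeler form
\be\label{RW}
h_{ij}dx^idx^j=2\,(aA\,dr^2+b\,r^2d\Omega^2)\,Y,
\ee
with $Y$ a real normalized spherical harmonic. Thus $a$ is a multipole of
$\delta\lambda$. With $\delta\epsilon$ standing for its coefficient of $Y$,
define
\be\label{vars}
U=\frac{a-rb'}{A},\qquad q=r\big(U+\tfrac12\Lambda b\big),\qquad
\varrho=4\pi r^2(\delta\epsilon-r\epsilon'b).
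\ee
The triple $w=(q,b,\varrho)$ determines $X$.

For $\ell\ge2$, consider the static tidal equation \cite{TC,Hinderer}
\be\label{tidal}
(r^2e^{\nu-\lambda}\phi')'=\cN\big[L+4z^2/A-4\pi r^2(5\epsilon+9p+\sigma)\big]\phi .
\ee
Let $\phi_-$ be its solution regular at the centre and $\phi_+$ its solution
decaying at infinity. They are independent, and we normalize them by
$r^2e^{\nu-\lambda}(\phi_-'\phi_+-\phi_-\phi_+')=1$. Form the triples $w^\pm$
from $\phi_\pm$ by
\be\label{static}
U=\frac{r\phi'-(1-2z)\phi}{A},\qquad b=-\frac{2zU+\Lambda\phi}{L-2},\qquad
q=r\big(U+\tfrac12\Lambda b\big),\qquad \varrho=-S(\phi-zb).
\ee
Then, for $r\le r'$ and $I,J=1,2,3$, the complete equal time covariance is
\be\label{main}
\langle w_I(r)w_J(r')\rangle
=4\pi T\big[w^-_I(r)\,w^+_J(r')+c_{IJ}\,\delta(r-r')\big],\qquad
c=\operatorname{diag}\Big(0,\;\frac{4}{L(L-2)A\cN},\;\frac S\cN\Big).
\ee
In particular, at separated radii,
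\be\label{aa}
\langle a(r)a(r')\rangle=4\pi T\,\phi_-(r_<)\,\phi_+(r_>).
\ee
Outside the star let $g_\ell\sim r^\ell$ and $d_\ell\sim r^{-\ell-1}$ be the
normalized multiples of the Legendre functions $P^2_\ell(r/M-1)$ and
$Q^2_\ell(r/M-1)$. The Love number $k_\ell$ is defined by
$\phi_-\propto g_\ell+2k_\ell R^{2\ell+1}d_\ell$ \cite{Hinderer,DN}. Hence, for
distinct $r,r'>R$,
\be
\langle a(r)a(r')\rangle=\frac{4\pi T}{2\ell+1}
\big[g_\ell(r_<)d_\ell(r_>)+2k_\ell R^{2\ell+1}d_\ell(r)d_\ell(r')\big].
\ee

For $\ell=1$ we use the gauge in which $b=0$ and the exterior is unperturbed
\cite{CT}. Then $a=Aq/r$, and for $r,r'\le R$
\be\label{dip}
\langle q(r)q(r')\rangle=4\pi T\,q_1(r)q_1(r')\int_{r_>}^R\frac{S\,d\bar r}{\cN q_1^2},
\qquad q_1=r\Lambda_1\exp\Big(-\int^r\frac{A}{\bar r}\,d\bar r\Big).
\ee
In the axial sector with $\ell\ge2$, let $h_1$ be the Regge--Wheeler coefficient
of a normalized axial vector harmonic. Then
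\be\label{ax}
\langle h_1(r)h_1(r')\rangle=\frac{16\pi T}{L-2}\,r^2e^{\lambda-\nu}\,\delta(r-r').
\ee
The axial dipole of $h_{ij}$ is pure gauge.

\textit{(iii) Radial correlations.}
In Schwarzschild coordinates, with $\delta\nu=0$ outside the star and $\xi$ the
radial displacement, the field equations give
\be\label{rad}
\delta\lambda=\frac Ar\,\delta m,\qquad \delta m=-4\pi r^2(\epsilon+p)\xi,\qquad
\delta\nu'=\frac{A(1+2z)}{r^2}\,\delta m+\frac{z+y}{rS}\,\delta m'+4\pi rA\,\Pi^r{}_r .
\ee
The linearized equations of stellar structure, with $\Phi=-\delta H$, are
\be\label{ltov}
\delta m'=-S\Phi,\qquad (\cN\Phi)'=\cN A(1+2z)\,\delta m/r^2 .
\ee
One solution is $(m_1,\Phi_1)=(\partial m/\partial H_c,-\partial H/\partial H_c)$.
Put $M_H=dM/dH_c$ and $(m_-,\Phi_-)=(m_1,\Phi_1)/M_H$. Let $(m_+,\Phi_+)$ be the
solution equal to $(0,1)$ at $r=R$. At equal times, inside the star,
\begin{align}
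\langle\delta m(r)\delta m(r')\rangle&=T\,\frac{m_1(r_<)\,m_+(r_>)}{dM/dH_c},
\label{mm}\\
\langle\delta m(r)\delta\nu(r')\rangle&=T
\begin{cases}
m_-(r)[\Phi_+(r')-1], & r\le r',\\
m_+(r)\Phi_-(r')-m_-(r)+1/\cN(r), & r\ge r',
\end{cases}\label{mn}\\
\langle\delta\nu(r)\delta\nu(r')\rangle&=T\Big\{\Phi_-(r_<)[\Phi_+(r_>)-1]
-\Phi_-(r_>)+\Phi_-(R)\nonumber\\
&\qquad+\int_{r_>}^R\frac A\cN\Big[4\pi A\big(\Gamma_1p+\zeta_0+\tfrac43\eta_0\big)
-\frac{1+2z}{\bar r^2}\Big]d\bar r\Big\},\label{nn}
\end{align}
where $\zeta_0$ and $\eta_0$ are the kernels at $t=0$. These replace the four
correlators of \cite{Satin} at equal times, and need no velocity statistics as
input.

At different times,
\be\label{Gs}
\int_0^\infty e^{-st}\langle\delta m(r,t)\delta m(r',0)\rangle\,dt
=\frac Ts\,[G_0(r,r')-G_s(r,r')].
\ee
Here $G_s$ is the Green function, for the variable $\delta m$, of the
Sturm--Liouville form $Z_s=W+s\cF_s+s^2\cI$. With the expansion
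$\theta=e^\nu r^{-2}(r^2e^{-\nu}\xi)'$, its three parts are
\be\label{radforms}
\begin{gathered}
W=\int_0^R\cN\Big[\frac{\delta m'^2}{S}-A(1+2z)\frac{\delta m^2}{r^2}\Big]dr,\qquad
\cI=\int_0^R4\pi r^2e^{3\lambda-\nu}(\epsilon+p)\,\xi^2dr,\\
\cF_s=\int_0^R4\pi r^2\cN\Big[\hat\zeta\,\theta^2
+\tfrac43\hat\eta\,(\theta-3\xi/r)^2\Big]dr .
\end{gathered}
\ee
The form $Z_s$ gives the radial pulsation equation with the full memory.

\textit{(iv) Relaxation and the onset of collapse.}
Assume now that the matter is strictly dissipative, in the following sense. First,
$\int_0^\infty(|\zeta|+|\eta|)\,dt\le C\,\Gamma_1p$. Second, on each bounded part
of the half plane $\operatorname{Re}s>0$ one has
$\operatorname{Re}\hat\zeta\ge c\,\Gamma_1p$ for some $c>0$. Exponential kernels
satisfy this if their relaxation times and $\zeta_0/\Gamma_1p$ lie between
positive constants.

Under thermal noise, and from any initial data of finite energy, the radial
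perturbation then has a mean that tends to zero and correlations that tend to
those in (iii). The correlation time of $\delta\lambda(r)$, defined as
$\lim_{s\downarrow0}\hat C_O(s)/C_O(0)$, is exactly
\be\label{tc}
t_c(r)=\cF_0(\xi_r)/G_0(r,r).
\ee
Here $\xi_r$ is the displacement whose $\delta m$ is $G_0(\cdot,r)$, and $TG_0$
is the function (\ref{mm}).

Let stable stars approach a star with $M_H=0$, with kernels that converge and
obey the first bound uniformly. Then, at interior radii,
\be\label{crit}
\langle\delta m(r)\delta m(r')\rangle\simeq\frac{T\,m_1(r)m_1(r')}{\Delta},\qquad
t_c\simeq\frac{\cF_0(\xi_1)}{\Delta},\qquad
\Delta=-\frac{M}{R(R-2M)}\frac{dR}{dH_c}\frac{dM}{dH_c}\to0^+ .
\ee
The displacement $\xi_1$ is the one with $\delta m=m_1$ in the limiting star,
where $dR/dH_c<0$. At a non-degenerate maximum of the mass
$\Delta\propto(M_{\max}-M)^{1/2}$, so the variance and the correlation time both
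diverge as $(M_{\max}-M)^{-1/2}$. The covariance factorizes in this limit, so
that the whole interior fluctuates coherently.

No other multipole takes part in this divergence. Equations (\ref{dip}) and
(\ref{ax}) contain no denominator that vanishes there. For polar $\ell\ge2$,
every star and every test function $j$,
\be\label{nrb}
\Big\langle\Big(\int jq\,dr\Big)^2\Big\rangle\le\frac{4\pi T}{L-2}
\int\frac{r^2\Upsilon^2j^2}{\cN}\,dr,\qquad \Upsilon=\frac{\Lambda_1+z\Lambda}{2z}.
\ee

\medskip
\textit{Conclusion:}
Once the response kernel acts on the strain, the equal time correlations of the
spatial metric follow from the static structure of the star in every multipole.
Information on the kernels is carried by the time dependence, and by the lapse
through the instantaneous moduli in (\ref{nn}). The growth of correlations
anticipated in \cite{Satin} does occur. It is confined to the monopole and is
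given by (\ref{crit}).

The theory is linear and classical, and it omits rotation and heat conduction.
For $\ell\ge2$ the equilibrium state includes gravitational waves at the
temperature of the star. For a star that radiates into empty space we have
proved only that (\ref{main}) and (\ref{ax}) are upper bounds. Relaxation to
equilibrium is proved only for $\ell=0$. Finally,
$\langle\delta\lambda^2\rangle$ is of order $T/M$ for a radial fluctuation of a
compact star away from the critical point, which is minute for truly thermal
noise. For turbulent or externally driven stresses, $T$ should be read as the
effective temperature in the bound of (i).

\medskip
\textit{Data availability statement:} This work is analytical and uses no data.

\begin{center}\textit{Appendix:}\end{center}

\textit{The evolution equations.}
Let $G^{ij}_{(3)}$ be the Einstein tensor of $\gamma_{ij}$. The gradient of $F$ is
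\[
\frac1{16\pi}\big(NG^{ij}_{(3)}-D^iD^jN+\gamma^{ij}D^2N\big)-\tfrac12Np\,\gamma^{ij},
\]
and it vanishes on the background. Let $\mathcal E^{ij}$ be its full
perturbation, and put $\chi=\delta\nu+\delta\epsilon/\sigma$ in the star. The
$3+1$ form of (\ref{resp}) consists of (\ref{constr}), the equation
$\dot X=\sD P$ up to a Lie derivative along the shift, and
\be\label{adm}
\frac{\partial_t(k^{ij}-k\gamma^{ij})}{8\pi}=2\mathcal E^{ij}-N\Pi^{ij},\qquad
(\epsilon+p)\dot v_i=-N(\epsilon+p)D_i\chi-D_j(N\Pi^j{}_i).
\ee
Separate in $\mathcal E^{ij}$ the variations of $\gamma$, $N$ and $p$. For any
$\tilde X$ that obeys the first constraint, this gives
\be\label{Wid}
W(\tilde X,X)=\int\tilde h_{ij}\mathcal E^{ij}dV
+\int N\chi\big[\delta\tilde\epsilon+\tfrac12(\epsilon+p)\tr\tilde h\big]dV .
\ee
A spatial gauge transformation has $\mathcal E^{ij}=\chi=0$, so $W$ is gauge
invariant.

The constraints propagate, so $\sD\tilde P$ obeys the first one whenever
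$\tilde P$ obeys the second. Contract (\ref{adm}) with $N\tilde k_{ij}$ and
$N\tilde v^i$, integrate by parts, and use (\ref{Wid}) with
$\tilde X=\sD\tilde P$. The result is (\ref{weak}). Conversely, fix the lapse by
the trace of the first equation in (\ref{adm}). The residuals of (\ref{adm}) then
obey the same constraints as $P$. By (\ref{weak}) they are $\cI$-orthogonal to
all such data, and so they vanish.

A change of slicing by a function $f$ changes $Nk_{ij}$ by
$-D_{(i}(N^2D_{j)}f)$ and $v_i$ by $-ND_if$. It leaves $\sE P$ unchanged, and
changes $\sD P$ by a gauge term. It leaves $\cI$ unchanged because of
(\ref{constr}).

\medskip
\textit{The energy in each sector.}
We use the background identities
\be\label{bg}
\begin{gathered}
A(1+8\pi r^2p)=1+2z,\qquad r\cN'/\cN=z+y=4\pi r^2A(\epsilon+p),\\
rz'=(1+y)(1+2z)-A-z(z+y),\qquad (r\Lambda)'=L-2+2zS,
\end{gathered}
\ee
and $\epsilon'=-\sigma\nu'$. For a metric $\mathsf a^2dr^2+\mathsf b^2d\Omega^2$,
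with $\triangle$ the Laplacian of the unit sphere,
\[
\mathsf a\mathsf b^2\,\mathcal R=2\mathsf a(1-\triangle\ln\mathsf b)-2\triangle\mathsf a
-4(\mathsf b\mathsf b'/\mathsf a)'+2\mathsf b'^2/\mathsf a .
\]
Insert $\mathsf a=e^{\lambda+aY}$ and $\mathsf b=re^{bY}$. This parametrization
does not affect $F''$, since the background is a critical point. At first order,
\[
16\pi r^2e^\lambda\delta\epsilon=4[re^{-\lambda}(a-rb')]'
+2e^\lambda[La+(L-2)b]-4e^{-\lambda}(rb'+ya).
\]
In the variables (\ref{vars}), and with $Q=q/r$, this is
\be\label{ham}
q'=\varrho-\tfrac12LA\big(Q-\tfrac12\Lambda b\big).
\ee
At second order we integrate the term in $bb'$ by parts. The terms in $b^2$ then
cancel by (\ref{bg}), leaving
\be\label{W1}
4\pi W=\int\cN\Big\{\frac{-(1+2z)a^2+2(1+z)rab'-r^2b'^2}{A}-(L-2)ab
+\frac{(\varrho-zSb)^2}{S}\Big\}dr .
\ee
Terms divided by $S$ are present only inside the star.

Substitute $a=AU+rb'$. The terms in $b'^2$ cancel, and those containing $b'$ are
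$\cN[-2zq+(z\Lambda-L+2)rb]\,b'$. Integrate these by parts, using
$r(\cN z)'=\cN[(1+y)(1+2z)-A]$, and remove $q'$ with (\ref{ham}). This gives
\be\label{W2}
4\pi W=\int\cN\Big\{A\big[-(1+2z)Q^2+LzQb+\tfrac14L(L-2)b^2\big]
+\frac{\varrho^2}{S}\Big\}dr .
\ee

For $\ell\ge1$ put
\[
\varpi=\frac{\Upsilon}{1+z}=\frac{\Lambda_1}{2z}+\frac{L-2}{2(1+z)},\qquad
\Psi=-\frac Q\Upsilon .
\]
Add $-(\cN q^2/r\varpi)'$ to the integrand of (\ref{W2}). Its integral vanishes
for regular data, since $q=O(r^{\ell+1})$ and $1/\varpi=O(r^{-2})$ at the centre.
Use (\ref{ham}) and complete the squares in $b$ and $\varrho$. What remains is
$\cN Q^2/\varpi^2$ times
\[
r\varpi'-(z+y-1-LA)\varpi-S-A(1+2z)\varpi^2-\frac{L(L-2)A}{4(1+z)^2}.
\]
This is a quadratic polynomial in $L-2$. By (\ref{bg}) its constant and
quadratic coefficients vanish, and its linear coefficient is $(1+z)^{-2}$. Hence
\be\label{W3}
4\pi W=\int\cN\Big\{\tfrac14L(L-2)A\,(b+\Psi)^2
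+\frac{[\varrho+(1+z)S\Psi]^2}{S}+(L-2)\Psi^2\Big\}dr .
\ee

For $\ell\ge2$ the function $\Upsilon$ lies between positive constants, so $W$
controls $\int(b^2+\varrho^2/S)\,dr$. Conversely, (\ref{ham}) gives
$|q(r)|\le\int_0^r|\varrho+\frac14LA\Lambda b|$. By Hardy's inequality that
integral therefore controls $W$. Smooth $b$ and $\varrho$ with compact support
away from $r=0$ and $r=R$ define regular data. Thus $\cX$ is the space of all
$(b,\varrho)$ for which the integral is finite, with $q$ fixed by (\ref{ham}) and
$q(0)=0$.

For $\ell=1$ and $b=0$, equations (\ref{ham}) and (\ref{W3}) give
\be\label{Wdip}
4\pi W=\int_0^R\frac{\cN}{S}\,\Xi^2dr,\qquad \Xi=q_1(q/q_1)'.
\ee
The solution $q=q_1$ is a translation. Compactly supported $q$ give a dense set
of $\Xi$ in $L^2(dr/S)$, because $q_1\propto r^4$ at the centre and so
$\int S\,q_1^{-2}dr$ diverges.

For $\ell=0$ and $b=0$ we have $q=\sqrt{4\pi}\,\delta m$ and $\varrho=q'$. Then
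(\ref{W2}) is the $W$ of (\ref{radforms}), with $\delta m(0)=\delta m(R)=0$. Its
Euler--Lagrange equation is (\ref{ltov}). For a stable star, integration by parts
gives
\[
W=\int_0^R\frac{\cN m_1^2}{S}\,[(\delta m/m_1)']^2dr>0 .
\]
The second term of $W$ in (\ref{radforms}) is compact relative to the first,
since $\delta m(r)^2\le Cr^3\int\delta m'^2/S$. Hence $W$ is equivalent to
$\int\delta m'^2/S\,dr$.

An axial perturbation can be written as a divergence free shift
$\beta^B=h_1\mathcal Y^B/r^2$ along the spheres, where $\mathcal Y^B$ is the
normalized axial harmonic. It leaves the volume element unchanged, and lowers
$\mathcal R$ by $A^{-1}|\nabla_{(B}\beta_{C)}|^2$, computed on the unit sphere.
Since $\int|\nabla_{(B}\mathcal Y_{C)}|^2d\Omega=(L-2)/2$,
\be\label{Wax}
W=\frac{L-2}{16\pi}\int e^{\nu-\lambda}\frac{h_1^2}{r^2}\,dr .
\ee

\medskip
\textit{Proof of (i).}
By Bochner's theorem $K(t)=\int_0^\infty\cos\omega t\;d\mu_r(\omega)$, with
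$\mu_r$ a non-negative matrix measure. Let $\cB$ be the space of symmetric
tensors $\alpha(\mathbf x,\omega)$ with squared norm
$\int N\,dV\int\alpha\cdot d\mu_r\,\alpha$. Introduce $\alpha,\beta\in\cB$ with
\[
\dot\alpha=\sE P-\omega\beta,\qquad \dot\beta=\omega\alpha,\qquad
\Pi=-\int d\mu_r\,\alpha .
\]
Integrating these equations reproduces (\ref{resp}), with
$\tau=-\int d\mu_r\,[\alpha(0)\cos\omega t-\beta(0)\sin\omega t]$. If $\alpha(0)$
and $\beta(0)$ are independent white noises of strength $T$ on $\cB$, this $\tau$
has the covariance (\ref{fdr}).

Define $\sM(P,\beta)=(\sD P,\sE P-\omega\beta)$ for regular $P$ and
$\omega\beta\in\cB$. This operator is closable. Indeed, its components are
differential expressions, and convergence in our norms implies local $L^2$
convergence wherever the weights, which are continuous for $0<r\neq R$, are
positive. Denote the closure also by $\sM$. Equation (\ref{weak}) becomes
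\[
\partial_t(X,\alpha)=\sM(P,\beta),\qquad \partial_t(P,\beta)=-\sM^*(X,\alpha).
\]
The generator $\cL$ of this system is skew-adjoint on
$\mathcal H=\cX\oplus\cB\oplus\cP\oplus\cB$, so $e^{t\cL}$ is an orthogonal group.

Take as initial data white noise of strength $T$ on all of $\mathcal H$. Its law
is invariant under the group. This gives the stationary solution and
(\ref{equi}). It also gives $C_O(t)=T(O,e^{t\cL}O)$, and therefore
\[
\hat C_O(s)=Ts\,\big(O,(s^2+\sM\sM^*)^{-1}O\big)
=\frac Ts\inf_{P,\beta}\big\{\|O-\sM(P,\beta)\|^2+s^2\|(P,\beta)\|^2\big\}.
\]
The minimum over $\beta$ is attained at $\beta=\omega\,\sE P/(s^2+\omega^2)$.
Since $\int d\mu_r\,s^2/(s^2+\omega^2)=s\hat K(s)$, we obtain (\ref{lap}).

Let $J$ be the orthogonal projection of $\mathcal H$ onto $\cX\oplus\cP$. For a
star that starts unperturbed under thermal noise, only the bath data are random.
Hence
\be\label{start}
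\langle W(O_1,X(t_1))\,W(O_2,X(t_2))\rangle
=T\big(O_1,e^{(t_1-t_2)\cL}O_2\big)-T\big(Je^{-t_1\cL}O_1,Je^{-t_2\cL}O_2\big).
\ee
The variance is thus at most $T\,W(O)$. The observable is linear in $\tau$, so
its variance cannot increase when the covariance of $\tau$ is decreased. This
proves the bound.

\medskip
\textit{Proof of (ii).}
Let $\ell\ge2$, and consider the observable $\int j\cdot w\,dr$, where
$j=(j_1,j_2,j_3)$ has compact support in $(0,\infty)$. By (\ref{equi}) its
covariance with $w$ is $4\pi T$ times the element of $\cX$ that minimizes
$4\pi W-2\int j\cdot w\,dr$. Use (\ref{W2}), and impose (\ref{ham}) with the
multiplier $-2\cN\Phi$. The minimizer obeys (\ref{ham}) and
\be\label{EL}
\begin{aligned}
(\cN\Phi)'-\frac{\cN A}{r}\big[(1+2z)Q+\tfrac12L(\Phi-zb)\big]&=j_1,\\
\tfrac14LA\cN\,\big[2zQ+(L-2)b+\Lambda\Phi\big]&=j_2,\\
\cN(\varrho/S+\Phi)&=j_3 .
\end{aligned}
\ee

First take $j=0$ and put $\phi=\Phi+zb$. The last two equations become the
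formulas for $b$ and $\varrho$ in (\ref{static}). Differentiate the second
equation, and eliminate $Q'$ and $\Phi'$ by (\ref{ham}) and the first. With
(\ref{bg}) the result is $rb'=-\phi-AU$, that is,
\be\label{aphi}
a=-\phi .
\ee
Differentiating $\phi=\Phi+zb$ and $U=Q-\frac12\Lambda b$ then gives
\[
r\phi'=(1-2z)\phi+AU,\qquad rU'=(\Lambda-S)\phi+(z-y-2)U .
\]
Eliminating $U$ yields (\ref{tidal}). For any two solutions the formula for $b$
gives $\Phi_+Q_--\Phi_-Q_+=\phi_+U_--\phi_-U_+$. The map from $(Q,\Phi)$ to
$(U,\phi)$ is therefore invertible, and
\[
\cN(\Phi_+q_--\Phi_-q_+)=r^2e^{\nu-\lambda}(\phi_-'\phi_+-\phi_-\phi_+').
\]
If $\phi_-$ and $\phi_+$ were dependent, they would define a non-zero element of
$\cX$ that is $W$-orthogonal to $\cX$. This contradicts (\ref{W3}), so the
Wronskian can be set to one.

For general $j$, equations (\ref{ham}) and (\ref{EL}) imply
$[\cN(\Phi q_\pm-\Phi_\pm q)]'=j\cdot w^\pm$. Variation of constants gives
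\[
w(r)=w^+(r)\int_0^rj\cdot w^-d\bar r+w^-(r)\int_r^\infty j\cdot w^+d\bar r+c\,j(r).
\]
The last term comes from the two algebraic equations in (\ref{EL}). This $w$
lies in $\cX$, so it is the minimizer. This proves (\ref{main}), and (\ref{aa})
follows from (\ref{aphi}).

By (\ref{Wdip}), $\Xi$ is white noise of intensity $4\pi TS/\cN$. Then
$q=-q_1\int_r^R\Xi/q_1\,d\bar r$ gives (\ref{dip}). Equation (\ref{ax}) is the
inverse of (\ref{Wax}).

\medskip
\textit{Proof of (iii).}
Since $\epsilon(R)=0$, we have $m_1(R)=M_H$. The Wronskian
$\cN(m_-\Phi_+-m_+\Phi_-)$ is constant, and equals one at $r=R$. Hence
$G_0=m_-(r_<)m_+(r_>)$ is the Green function of $W$, which proves (\ref{mm}).

By (\ref{rad}), $\delta\nu(r')=-\int_{r'}^R\delta\nu'\,d\bar r$ is the sum of a
functional $o_{r'}$ of $\delta m$ and a functional of $\Pi^r{}_r$. The two are
independent at equal times, because they depend on different components of
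$\mathcal H$. On a solution of (\ref{ltov}) the integrand of $o_{r'}$ is
$-\Phi'$. Applying $o_{r'}$ to $G_0(r,\cdot)$ and using the Wronskian gives
(\ref{mn}).

Take $r\le r'$ and apply $o_{r'}$ to the function
$\langle\delta m(\cdot)\delta\nu(r)\rangle$ of (\ref{mn}). The parts $m_\pm$ give
$\Phi_\pm(r')-\Phi_\pm(R)$. The part $1/\cN$ gives the integral in (\ref{nn})
without $\zeta_0$ and $\eta_0$, because $(z+y)^2/(r^2S)=4\pi A^2\Gamma_1p$. The
radial stress is white in $r$, with intensity
$T(\zeta_0+\frac43\eta_0)/(4\pi r^2\cN)$, and supplies the remaining terms.

In the Schwarzschild gauge $k_{ij}k^{ij}=k^2$, and the principal strains are
$\xi'-\nu'\xi$, $\xi/r$ and $\xi/r$. This gives $\cI$ and $\cF_s$ in
(\ref{radforms}). Expanding the square in (\ref{lap}) and polarizing gives
(\ref{Gs}).

\medskip
\textit{Proof of (iv).}
Put $V=\int r^2\Gamma_1p\,\theta^2dr$ and $I=\int\sigma\xi^2dr$. We claim that
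$I\le CV$ and $I\le CW$. Let $u=r^2e^{-\nu}\xi$. On $(0,R/2)$ apply Hardy's
inequality $\int f^2r^{-4}\le\frac49\int f'^2r^{-2}$ to $f=u$ and to
$f=\delta m$. On $(R/2,R)$ the function $\sigma$ is comparable to $-\epsilon'$,
and $\epsilon+p$ to $\epsilon$. One integration by parts and the Schwarz
inequality give, on that interval,
\[
\int\sigma u^2\le C\Big[u(R/2)^2+\int\frac{\epsilon^2u'^2}{\sigma}\Big],\qquad
\int\frac{\sigma\,\delta m^2}{\epsilon^2}\le C\int\frac{\delta m'^2}{\sigma}.
\]
This proves the claim. Now
\be\label{theta}
\Gamma_1p\,\theta^2=\sigma(\Phi+\nu'\xi)^2,\qquad \Phi=-\delta m'/S,
\ee
so $V$ and $W$ are equivalent. Both dominate $\cI$ and, by the first hypothesis
in (iv), $|\cF_s|$ for $\operatorname{Re}s\ge0$.

For small $|s|$ we therefore have $Z_s=W+O(|s|)\,W$. For other bounded $s$ with
$\operatorname{Re}s>0$, the Hermitian extensions of the forms obey
$\operatorname{Re}(Z_s/s)\ge\operatorname{Re}\cF_s\ge c\,V$ for some $c>0$. By
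the Lax--Milgram lemma, $Z_s^{-1}$ is uniformly bounded on bounded parts of that
half plane. With the bath initially at rest, the Laplace transform of
(\ref{weak}) reads
\[
Z_s(\cdot,\hat\xi)=\cI\big(\cdot,\,s\xi(0)+\dot\xi(0)\big)+\cF_s\big(\cdot,\xi(0)\big).
\]
Hence $J(s-\cL)^{-1}J$ is uniformly bounded on the same sets.

By Kato's local smoothness criterion (\cite{RS}, Theorem XIII.30), such a bound
implies $\int_{-\infty}^\infty\|Je^{t\cL}f\|^2dt<\infty$ for every
$f\in\mathcal H$ with bounded spectral support. The integrand has a bounded
derivative, so it tends to zero as $|t|\to\infty$. Such $f$ are dense, so
$Je^{t\cL}\to0$ strongly. The last term of (\ref{start}) therefore disappears at
late times, as does the contribution of the initial data. The same argument
applies to $\delta\nu$, which is an observable in $\cX\oplus\cB$.

Next, $G_0-G_s=G_0(s\cF_s+s^2\cI)G_s$, and $G_s\to G_0$ in norm as $s\to0$. With
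(\ref{Gs}) this gives (\ref{tc}).

The system (\ref{ltov}) is regular at $r=R$, and its solutions depend
continuously on $H_c$. In the limiting star $m_1\ge0$ and $m_1(R)=0$. The pair
$(m_1,\Phi_1)$ cannot vanish at any point, so $m_1>0$ in the interior and
$\Phi_1(R)>0$. Consequently $m_+\to m_1/\Phi_1(R)$. Differentiating
$H(R;H_c)=0$ gives $\Phi_1(R)=-\nu'(R)\,dR/dH_c$. Thus $\Delta=\Phi_1(R)M_H$, and
the first part of (\ref{crit}) follows from (\ref{mm}).

Near the surface $|m_+|\le C\epsilon$, and near the centre $m_1=O(r^3)$. So the
displacement $M_H\xi_r$ and its $\Phi$ stay uniformly bounded. By (\ref{theta})
and dominated convergence we may pass to the limit in (\ref{tc}), which gives the
second part of (\ref{crit}). Finally, (\ref{W3}) gives
$4\pi W\ge(L-2)\int\cN Q^2\Upsilon^{-2}dr$, and (\ref{nrb}) follows from the
Schwarz inequality.

\end{document}
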